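\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\def\nl{\smallskip\noindent}
\def\A{{\rm A}}
\def\D{{\rm D}}
\def\E{{\rm E}}
\def\ADE{{\rm ADE}}
\def\Br{{\bf Br}}
\def\BrM{{\bf BrM}}
\def\rBr{\overline{\bf Br}}
\def\rBrM{\overline{\bf BrM}}
\def\rad{\mathop{\rm rad}}
\def\Or{{\rm O}}
\def\Sp{{\rm Sp}}
\def\GL{{\rm GL}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\K{{\mathcal K}}
\def\Cl{{\mathcal C}}
\def\V{{\mathcal V}}
\def\he{\hat e}
\def\eps{\varepsilon}
\def\la{\langle}
\def\ra{\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[Thm]{Remark}

\title[Schur--Weyl duality for Brauer algebras]{Schur--Weyl Duality for
Brauer Algebras of Simply Laced Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

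\begin{document}

\begin{abstract}
Brauer's algebra has a basis of diagrams and is the centralizer algebra of an
orthogonal group on a tensor space. Cohen, Frenk and Wales generalized it to
an arbitrary graph $M$ by means of generators and relations. We obtain both
the diagrams and the centralizer theorem for every connected graph. If inner
products of roots are read modulo two, the Brauer relations define an algebra
of finite rank. We prove that this algebra has a basis of Lagrangian relations
over $\F_2$, that it is semisimple unless the loop parameter $\delta$ is an
integer, and that for $\delta=2^N$ with $N$ large it is the full centralizer
algebra of an explicit group on a tensor space. It equals the Brauer algebra
in types $\A_n$, $\D_n$, $\E_6$, $\E_7$, and the quotient by the center of the
Weyl group in type $\E_8$. In types $\E$, the duality is governed by the real
Clifford group.

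\bigskip\noindent
{\sc keywords:} Brauer algebra, centralizer algebra, Clifford group, Coxeter
group, Lagrangian relation, root system
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $M$ be a finite connected graph, with adjacency $\sim$ and Coxeter group
$W$. The Brauer monoid $\BrM(M)$ of Cohen, Frenk \& Wales \cite{CFW} has a
central invertible generator $\delta$ and generators $r_i$, $e_i$ for the
nodes $i$. Its relations form the upper half of Table \ref{table:rels}. Its
monoid algebra $\Br(M)$ is viewed as an algebra over $\Z[\delta^{\pm1}]$.

For $M=\A_{t-1}$ this is the algebra of Brauer \cite{Bra}, which has two
further descriptions. It has a basis of diagrams, multiplied by concatenation,
and for $\delta=\dim V$ it acts on $V^{\otimes t}$ as the centralizer algebra
of $\Or(V)$. For $M\in\ADE$, a basis of $\Br(M)$ was found in \cite{CFW}, and
diagrams for $\D_n$ were drawn in \cite{CGWTangle}. In types $\E_6$, $\E_7$,
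$\E_8$, however, products of basis elements are computed by rewriting
\cite{CFW,CW}, and we know of no earlier tensor space or dual group. For
$M\notin\ADE$ the rank of $\Br(M)$ is infinite. We will treat all graphs at
once by reducing the root system modulo two.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|l|}
\hline
\multicolumn{2}{|c|}{relations of $\BrM(M)$}\\
\hline
for $i$& $r_i^2=1$,\quad $r_ie_i=e_ir_i=e_i$,\quad $e_i^2=\delta e_i$\\
for $i\not\sim j$& $r_ir_j=r_jr_i$,\quad $e_ir_j=r_je_i$,\quad $e_ie_j=e_je_i$\\
for $i\sim j$& $r_ir_jr_i=r_jr_ir_j$,\quad $r_je_ir_j=r_ie_jr_i$,\quad
$e_ie_j=r_jr_ie_j$\\
\hline\hline
\multicolumn{2}{|c|}{relations of the reduced monoid, besides those of $G$}\\
\hline
for $g\in G$, $a\in\Delta$& $ge_ag^{-1}=e_{ga}$,\quad $r_ae_a=e_a$,\quad
$e_a^2=\delta e_a$\\
for $(a,b)=0$& $e_ae_b=e_be_a$\\
for $(a,b)=1$& $e_ae_b=r_br_ae_b$\\
\hline
\end{tabular}
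\end{center}
\caption{\label{table:rels}Brauer relations}
\end{table}

Let $L$ be the vector space over $\F_2$ with a basis vector $a_i$ for each
node. It has a unique quadratic form $q$ with $q(a_i)=1$ whose bilinear form
satisfies $(a_i,a_j)=1$ exactly when $i\sim j$. Fix a quadratic space $P$ that
contains $L$ and has a nondegenerate bilinear form. One can always take
$P=L\oplus L^*$ with $q(v+\lambda)=q(v)+\lambda(v)$, and one can take $P=L$ if
the radical $\rad L=L\cap L^\perp$ is zero. For $a\in P$ put
$r_ax=x+(x,a)a$. Let $G\le\Or(P)$ be generated by the $r_{a_i}$. The $a_i$ lie
in a single $G$-orbit $\Delta$, whose members we call {\em roots}.

The {\em reduced Brauer monoid} $\rBrM(M)$ is generated by the central
elements $\delta^{\pm1}$, the group $G$, and symbols $e_a$ for $a\in\Delta$,
with the relations in the lower half of Table \ref{table:rels}. It is a
quotient of $\BrM(M)$, by way of $r_i\mapsto r_{a_i}$ and
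$e_i\mapsto e_{a_i}$. Its monoid algebra is denoted $\rBr(M)$.

By a {\em diagram} we mean a Lagrangian relation on $P$, that is, a subspace
$R$ of the orthogonal sum $P\oplus P$ with $R=R^\perp$. Its {\em left} and
{\em right kernels} are $\{x\mid (x,0)\in R\}$ and $\{y\mid(0,y)\in R\}$.
Diagrams are multiplied by the rule
\begin{equation}\label{eq:product}
RR'=\delta^{\ell}\,R\circ R',\qquad
R\circ R'=\{(x,z)\mid (x,y)\in R,\ (y,z)\in R'\mbox{ for some }y\},
\end{equation}
where $\ell$ is the dimension of the intersection of the right kernel of $R$
with the left kernel of $R'$. Each $g\in\Sp(P)$ is identified with the diagram
$\{(gy,y)\}$. Each subspace $K$ that is {\em isotropic}, meaning
$K\subseteq K^\perp$, gives a diagram
$$[K]=\{(x,y)\mid x,y\in K^\perp,\ x+y\in K\}.$$
We call $K$ {\em admissible} if it is isotropic and spanned by roots, and we
then write $G_K$ for the group induced on $K^\perp/K$ by the stabilizer of $K$
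in $G$. The {\em $M$-diagrams} are the diagrams $g[K]$ with $g\in G$ and $K$
admissible.

For $N\ge1$ let $T$ be the space of complex functions on $P^N$. A basis of $P$
identifies $T$ with $V^{\otimes\dim P}$, where $V=\C^{2^N}$. Let $\Cl_N$ be the
group of unitary operators on $T$ generated by the linear substitutions
$\GL_N(\F_2)$ of the variables $x_1,\ldots,x_N$, the multiplications by
$(-1)^{(x_j,x_k)}$, and the Fourier transform
$$(hf)(x_1,\ldots,x_N)=|P|^{-1/2}\sum_{y\in P}(-1)^{(x_1,y)}f(y,x_2,\ldots,x_N).$$
This is the real Clifford group in its action on $T$, see the proof of
Corollary \ref{cor:E7}. A function on $P^N$ is {\em supersymmetric} if it is
$G$-invariant and does not change when a root orthogonal to all of
$x_1,\ldots,x_N$ is added to one of them. Let $\Gamma_N(M)$ be generated by
$\Cl_N$ and the multiplications by supersymmetric functions with values
$\pm1$.

\begin{Thm}\label{th:main}
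For each finite connected graph $M$ the following holds.
\begin{enumerate}[(i)]
\item The map $g\mapsto g$, $e_a\mapsto[\la a\ra]$ is an isomorphism from
$\rBr(M)$ onto the free $\Z[\delta^{\pm1}]$-module on the $M$-diagrams, with
multiplication (\ref{eq:product}).
\item If $M$ is one of $\A_n$, $\D_n$, $\E_6$, $\E_7$, then
$\rBr(M)=\Br(M)$. If $M=\E_8$, then $\rBr(M)=\Br(M)/(w_0-1)$, where $w_0$
generates the center of $W$.
\item For $\delta\in\C\setminus\Z$, the complex algebra $\rBr(M)$ is the direct
sum of the algebras of $|GK|\times|GK|$ matrices over $\C[G_K]$, one for each
orbit $GK$ of admissible subspaces. In particular, it is semisimple.
\item For $\delta=2^N$ with $N\ge\dim P$, the complex algebra $\rBr(M)$ acts
faithfully on $T$ and is the centralizer algebra of $\Gamma_N(M)$. Its own
centralizer algebra is spanned by $\Gamma_N(M)$.
\end{enumerate}
\end{Thm}

In type $\A$ the diagrams and the action are those of Brauer, see Remark
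\ref{rmk:A}. For graphs containing $\E_6$, the basis can be recognized without
reference to $G$.

\begin{Prop}\label{prop:count}
Suppose that $M$ has an induced subgraph $\E_6$. A diagram is an $M$-diagram
if and only if it contains $(x,x)$ for all $x\in L^\perp$ and either belongs to
$\Or(P)$ or has two nonzero admissible kernels. If $L=P$ has dimension $2m$
and type $\eps=\pm1$, then the rank of $\rBr(M)$ is
$$|\Or^\eps_{2m}(2)|+\sum_{k=1}^m n_k^2\,|\Sp_{2m-2k}(2)|,\qquad
n_k=\frac{2^m-2^{m-k}}{2^m+\eps}\prod_{j=1}^{k}\frac{4^{m-j+1}-1}{2^j-1}.$$
\end{Prop}

\begin{table}[ht]
\begin{center}
\begin{tabular}{|l|c|l|r|}
\hline
$M$&$G$&orbit sizes $|GK|$ for $K\ne0$&rank\\
\hline
$\E_6$&$\Or^-_6(2)$&$36$, $270$, $135$&$1{,}440{,}585$\\
$\E_7$&$2\times\Sp_6(2)$&$63$, $945$, $945$, $315$, $135$&$139{,}613{,}625$\\
$\E_8$&$\Or^+_8(2)$&$120$, $3780$, $9450$, $2025$&$32{,}077{,}816{,}425$\\
\hline
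\end{tabular}
\end{center}
\caption{\label{table:dims}Numbers of $M$-diagrams}
\end{table}

Table \ref{table:dims} gives the exceptional types. The first two ranks are
those found for $\Br(M)$ in \cite{CFW}. For these graphs there is also a
duality with the Clifford group alone, and it holds for every $N$.

\begin{Thm}\label{th:clifford}
Suppose that $M$ has an induced subgraph $\E_6$. Take complex coefficients and
$\delta=2^N$ with $N\ge1$.
\begin{enumerate}[(i)]
\item If $L=P$, as for $\E_6$ and $\E_8$, then the ideal $I$ of $\Br(M)$
generated by the $e_i$ maps onto the centralizer algebra of $\Cl_N$ on $IT$.
\item If $q$ is nonzero on $\rad L$, as for $\E_7$, then $\Br(M)$ maps onto
the centralizer algebra of $\Cl_N$ on the space of functions on
$(L/\rad L)^N$.
\end{enumerate}
\end{Thm}

For example, Brauer's action of $\Br(\A_6)$ on $V^{\otimes7}$ extends to
$\Br(\E_7)$, and adding the seventh node cuts $\Or(V)$ down to the real
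Clifford group (Corollary \ref{cor:E7}).

The results have two limits. The tensor space does not detect the center of
$W(\E_8)$. For $M\notin\ADE$ we determine only the quotient $\rBr(M)$; for
$\Br(M)$ itself we obtain Corollary \ref{cor:free}.

Several ingredients come from elsewhere. Runge \cite{Run} and Nebe, Rains \&
Sloane \cite{NRS} described the invariants of Clifford groups by self-dual
codes, and Proposition \ref{prop:runge} is a form of their theorem. Gross,
Nezami \& Walter \cite{GNW} described Clifford centralizer algebras by a
semigroup of Lagrangian subspaces, which contains projections like our $[K]$;
generators are given in \cite{Bit}. Equivalence relations made of Lagrangian
subspaces, and their supersymmetric functions, are studied over $\C$ by
Gorelik, Hinich \& Serganova \cite{GHS}. Presentations with one generator
$e_a$ for each reflection were used for complex reflection groups by Chen
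\cite{Chen}, see also \cite{And}. Theorem \ref{th:main}(iii) is due to Wenzl
\cite{Wen} in type $\A$, and Liu \& Luan \cite{LL} give the exact sets of
non-semisimple parameters for spherical types. What is new here is that the
Brauer relations of any graph act by Lagrangian relations, that their
reduction modulo two is a complete set of relations for this action, and the
dualities that follow.

Section \ref{sec:prel} contains the geometry over $\F_2$. The representations
are constructed in Section \ref{sec:rep}. In Section \ref{sec:rewrite} we show
that equal diagrams come from equal monomials, which is the main step.
Semisimplicity and the dualities are proved in Section \ref{sec:dual}.

\section{Isotropy}\label{sec:prel}
In this section we find generators for the groups of isometries that fix a
diagram $[K]$, and we describe $\Delta$. General facts on quadratic spaces,
including Witt's extension theorem, can be found in \cite{Tay}.

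A vector $u$ is {\em singular} if $q(u)=0$. A subspace is {\em totally
singular} if all its vectors are singular. On an isotropic subspace $K$ the
form $q$ is linear, and we write $K_0$ for its kernel. For $u$ singular and
$v\perp u$, the {\em Siegel transformation} $\tau_{u,v}\in\Or(P)$ is given by
$$\tau_{u,v}\,x=x+(x,v)u+(x,u)v+q(v)(x,u)u.$$
It satisfies
\begin{equation}\label{eq:siegel}
\tau_{u,v}\tau_{u,v'}=\tau_{u,v+v'},\qquad \tau_{u,u}=1,\qquad
\tau_{u,v}=\begin{cases}r_vr_{v+u}&\mbox{if }q(v)=1,\\
\tau_{v,u}&\mbox{if }q(v)=0.\end{cases}
\end{equation}
For $u\ne0$, the $\tau_{u,v}$ are exactly the isometries that fix $u$ and are
trivial on $u^\perp/\la u\ra$.

The fixed space of an isometry $g$ is $((g-1)P)^\perp$. So $(g-1)P\subseteq H$
if and only if $g$ fixes $H^\perp$ pointwise. For subspaces $K\subseteq H$ of
$P$ with $K$ isotropic, let $U(K,H)$ be the group of all $g\in\Or(P)$ that
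satisfy $(g-1)P\subseteq H$, preserve $K$, and are trivial on $K^\perp/K$.

\begin{Lm}\label{lm:gens}
The group $U(K,H)$ is generated by the $\tau_{u,v}$ with $u\in K_0$ and
$v\in H\cap u^\perp$, together with $r_b$ for any one $b\in K\setminus K_0$ if
$K\ne K_0$.
\end{Lm}

\begin{proof}
These elements lie in $U(K,H)$. Let $g\in U(K,H)$ and use induction on
$\dim K_0$. If $K=0$, then $g=1$. If $K=\la b\ra$ with $q(b)=1$, then
$q(x+b)\ne q(x)$ for $x\in b^\perp$. So $g$ fixes $b^\perp$ pointwise, and
$g\in\{1,r_b\}$.

Now let $0\ne u\in K_0$ and put $u'=gu\in K_0$. If $u'\ne u$, then neither
vector lies in $H^\perp$, so some $v\in H$ has $(v,u)=(v,u')=1$. Then
$\tau_{u+u',v}$ sends $u'$ to $u$. Hence we may assume $gu=u$. On
$u^\perp/\la u\ra$, the element $g$ induces a member of
$U(K/\la u\ra,(H\cap u^\perp)/\la u\ra)$. The generators of this group given
by induction lift to listed generators that fix $u$. So we may also assume
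that $g$ is trivial on $u^\perp/\la u\ra$. Then $g=\tau_{u,v}$, and
$(g-1)P\subseteq H$ forces $v\in H$.
\end{proof}

\begin{Lm}\label{lm:gens2}
Let $K\subseteq H$ be isotropic and let $S\subseteq H\cap H^\perp$ be totally
singular. Then $U(K,H)\cap U(S,H)$ is generated by the $\tau_{s,v}$ with
$s\in K\cap S$, $v\in H$, and the $\tau_{s,u}$ with $s\in S$, $u\in K_0$.
\end{Lm}

\begin{proof}
By (\ref{eq:siegel}), these elements lie in both groups. Let $g$ lie in both.
It fixes $S$ pointwise. If $S=0$, then $g=1$. Otherwise take $0\ne s\in S$ and
apply induction on $\dim S$ to the images of $K$, $S$, $H$ in
$s^\perp/\la s\ra$. The generators there lift to listed generators, so we may
assume that $g=\tau_{s,v}$ with $v\in H$. If $s\in K$, we are done. If not,
choose $x\in K^\perp$ with $(x,s)=1$. The vector $u=gx+x$ lies in $K$ and
equals $v$ or $v+s$. It is singular, as $q(gx)=q(x)$ and $x\perp u$. Thus
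$g=\tau_{s,u}$ with $u\in K_0$.
\end{proof}

Let $\eps_1,\ldots,\eps_t$ be the standard basis of $\F_2^t$. Let $L_t$ be the
space of vectors of even weight, with half the weight modulo two as quadratic
form. The next result is the classification of Brown \& Humphries \cite{BH}
and Janssen \cite{Jan}; see Seven \cite[Section 2]{Sev}, where the last
assertion is also found.

\begin{Prop}\label{prop:class}
For each connected graph $M$, one of the following holds.
\begin{enumerate}[(I)]
\item $L=L_t\oplus S$, where $t\ge2$ and $S\subseteq\rad L$ is totally
singular, with $S=0$ if $t=2$. Here
$\Delta=\{\eps_j+\eps_k+s\mid j\ne k,\ s\in S\}$.
\item $L$ has a nondegenerate subspace of dimension $6$ without totally
singular subspaces of dimension $3$. Here
$\Delta=\{v\in L\setminus\rad L\mid q(v)=1\}$.
\end{enumerate}
If $M$ has an induced subgraph $\E_6$, then (II) holds.
\end{Prop}

In the terms of \cite{Sev}, case (I) consists of $\A_1$, $\A_2$, and the
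graphs equivalent to a tree $D_{m,k}$. Case (II) consists of the graphs
equivalent to a tree containing $\E_6$, which spans the subspace of dimension
$6$.

\begin{Lm}\label{lm:affine}
In case (II) the following holds.
\begin{enumerate}[(i)]
\item Each affine subspace of $L$ of codimension at most $3$ contains a
nonsingular vector.
\item If $u,y\in L$ and $y$ is not orthogonal to $L\cap u^\perp$, then the
roots $v\perp u$ with $(v,y)=1$ span $L\cap u^\perp$.
\item $G=\{g\in\Or(P)\mid (g-1)P\subseteq L\}$.
\end{enumerate}
\end{Lm}

\begin{proof}
(i). Suppose that $q$ vanishes on $v+Y$. Then $q(y)=(v,y)$ for $y\in Y$, so
$(Y\cap v^\perp)+\la v\ra$ is totally singular. If $v\in Y$, then $Y$ itself is
totally singular. Either way, $L$ has a totally singular subspace of
codimension at most $3$. It meets the given subspace of dimension $6$ in
dimension at least $3$, a contradiction.

\nl(ii). Let $\lambda$ be a nonzero linear form on $L\cap u^\perp$. The
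equations $(v,u)=0$ and $(v,y)=\lambda(v)=1$ have a solution in $L$, since a
space is not the union of two proper subspaces. By (i) they have a nonsingular
solution. This is a root of the stated kind on which $\lambda$ does not
vanish.

\nl(iii). Let $u\in L$ be singular. As $L\cap u^\perp$ is not isotropic, we can
apply (ii) with some $y\in L\cap u^\perp$. For each of the resulting roots $v$,
also $v+u$ is a root. By (\ref{eq:siegel}), it follows that $\tau_{u,v}\in G$
for all $v\in L\cap u^\perp$. If $z\in\rad L$ is nonsingular, take a singular
$u\in L\setminus\rad L$. Then $z+u$ is a root and
$r_z=\tau_{u,z}r_{z+u}\in G$. So $r_v\in G$ for all nonsingular $v\in L$.

Now let $g\in\Or(P)$ have $Y=(g-1)P\subseteq L$. If $Y$ is totally singular,
then $g\in U(Y,L)$, and $g\in G$ by Lemma \ref{lm:gens}. Otherwise some
$v=gx+x$ is nonsingular. Then $(gx,v)=q(v)=1$, so $r_vg$ fixes $x$ as well as
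$Y^\perp$. Induction on $\dim Y$ gives $g\in G$. The other inclusion is clear.
\end{proof}

\section{Representations on diagrams and on tensor space}\label{sec:rep}
The two lemmas below use only that $P$ is a nondegenerate symplectic space
over $\F_2$. Put $d=\dim P$.

Let $R$ be a diagram with left kernel $K'$ and right kernel $K$. As
$R=R^\perp$, its two projections to $P$ have images $K'^\perp$ and $K^\perp$,
and $R$ induces a symplectic isomorphism $K^\perp/K\to K'^\perp/K'$. In this
way diagrams correspond bijectively to triples consisting of two isotropic
subspaces of the same dimension and such an isomorphism. The diagram $g[K]$
has right kernel $K$ and left kernel $gK$, and $g[K]g^{-1}=[gK]$. We have
$g[K]=[K]$ if and only if $g$ preserves $K$ and is trivial on $K^\perp/K$.

We identify an operator on $T$ with its matrix, a function on $(P\oplus P)^N$.
For a subspace $Y$ of $P\oplus P$, let $\mu_Y$ be the characteristic function
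of $Y^N$.

\begin{Lm}\label{lm:compose}
If $R$ and $R'$ are diagrams, then so is $R\circ R'$. The multiplication
(\ref{eq:product}) is associative, and $R\mapsto\mu_R$ is a representation
with $\delta=2^N$.
\end{Lm}

\begin{proof}
Clearly $R\circ R'$ is isotropic. Let $K$ be the right kernel of $R$ and $K'$
the left kernel of $R'$. The map $R\oplus R'\to P$ that adds the two middle
coordinates has image $K^\perp+K'^\perp$, of dimension $d-\ell$. Its kernel
therefore has dimension $d+\ell$. This kernel maps onto $R\circ R'$ with fibers
of size $2^\ell$. So $R\circ R'$ has dimension $d$, and
$\mu_R\mu_{R'}=2^{N\ell}\mu_{R\circ R'}$. Since operators multiply
associatively, both ways of bracketing a triple product give the same power of
$\delta$.
\end{proof}

We abbreviate $[\la a\ra]$ to $[a]$. The following rule has the same three
cases as the action on admissible sets of roots in \cite[Section 3]{CFW}, with
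linear span in place of admissible closure.

\begin{Lm}\label{lm:rule}
For $a\ne0$ and $K$ isotropic,
$$[a][K]=\begin{cases}\delta[K]&\mbox{if }a\in K,\\
[K+\la a\ra]&\mbox{if }a\in K^\perp\setminus K,\\
r_br_a[K]&\mbox{if }b\in K\mbox{ and }(a,b)=1.\end{cases}$$
\end{Lm}

\begin{proof}
The powers of $\delta$ are as stated. All diagrams have dimension $d$, so it
suffices to prove an inclusion. The members of $[a]\circ[K]$ are the pairs
$(x+ca,y)$ with $c\in\F_2$, $x\perp a$, and $(x,y)\in[K]$. In the first two
cases they lie in $[K+\la a\ra]$. In the third case $r_ar_b(x+ca)=x+cb$, so
they lie in $r_br_a[K]$.
\end{proof}

For a set $B$ of mutually orthogonal roots, let $\he_B$ be the idempotent
$\prod_{b\in B}\delta^{-1}e_b$ of $\rBrM(M)$.

\begin{Prop}\label{prop:hom}
\begin{enumerate}[(i)]
\item Let $\bar a_i$ be nonzero vectors in a nondegenerate symplectic space
over $\F_2$, with $(\bar a_i,\bar a_j)=1$ exactly when $i\sim j$. Then
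$r_i\mapsto r_{\bar a_i}$, $e_i\mapsto[\bar a_i]$ respects the relations of
$\BrM(M)$.
\item There is a homomorphism $\rho$ on $\rBrM(M)$ with $\rho(\delta)=\delta$,
$\rho(g)=g$, and $\rho(e_a)=[a]$.
\item Each element of $\rBrM(M)$ has the form $\delta^kg\he_B$ with $g\in G$.
Its image under $\rho$ is $\delta^{k-\dim K}g[K]$, where $K=\la B\ra$.
\end{enumerate}
\end{Prop}

\begin{proof}
By Lemma \ref{lm:rule} and the remarks preceding Lemma \ref{lm:compose}, the
elements $r_a$ and $[a]$ satisfy the lower half of Table \ref{table:rels} for
all nonzero $a$, $b$ and all symplectic $g$. Moreover, $r_a$ and $r_b$ commute
if $(a,b)=0$, and $r_ar_br_a=r_{a+b}=r_br_ar_b$ otherwise. This gives (i) and
(ii). For (iii), note that $e_a\he_B=\delta\he_{B\cup\{a\}}$ if $a\perp B$,
whereas
\begin{equation}\label{eq:move}
e_a\he_B=r_br_a\he_B=r_{a+b}\he_B\qquad\mbox{if }b\in B\mbox{ and }(a,b)=1.
\end{equation}
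So the elements $\delta^kg\he_B$ are closed under left multiplication by the
generators. Their images are computed by Lemma \ref{lm:rule}.
\end{proof}

\section{Rewriting elements and identifying the diagrams}\label{sec:rewrite}
The goal of this section is the following statement, which is proved after
three lemmas.

\begin{Prop}\label{prop:inj}
The homomorphism $\rho$ is injective.
\end{Prop}

Fix a set $B$ of mutually orthogonal roots and put $K=\la B\ra$. Define
$$\bar B=\{a\in\Delta\mid e_a\he_B=\delta\he_B\},\qquad
A=\{g\in G\mid g\he_B=\he_B\}.$$
Applying $\rho$, we find $B\subseteq\bar B\subseteq K$ and $A\le U(K,L)$. So
the roots in $\bar B$ are mutually orthogonal, and $\he_{\bar B}=\he_B$. The
group $A$ preserves $\bar B$ and contains $r_b$ for all $b\in\bar B$. By a
{\em neighbor} of a root $b$ we mean a root $v$ with $(v,b)=1$. The first
lemma is the counterpart of \cite[Lemma 4.4]{CFW}.

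\begin{Lm}\label{lm:absorb}
If $v$ is a common neighbor of $b,c\in\bar B$, then $\tau_{b+c,v}\in A$. If
$v$ is also a neighbor of $b'\in\bar B$, then $b+c+b'\in\bar B$.
\end{Lm}

\begin{proof}
Apply (\ref{eq:move}) to $\bar B$ and the root $a=v+b$, first with $b$ and
then with $c$. This gives $r_v\he_B=r_{v+b+c}\he_B$, so
$\tau_{b+c,v}=r_vr_{v+b+c}\in A$. This element sends $b'$ to $b+c+b'$.
\end{proof}

In case (I), let $\pi:L\to L_t$ be the projection along $S$. We regard
$\pi(a)$, for a root $a$, as a pair of indices. Orthogonal roots give equal or
disjoint pairs. Two distinct orthogonal roots always have a common neighbor:
if their pairs are equal, then $S\ne0$ and so $t\ge3$.

\begin{Lm}\label{lm:closure}
We have $\bar B=\Delta\cap K$. In particular, $\he_B$ depends only on $K$.
\end{Lm}

\begin{proof}
Write a root $a\in K$ as a sum of as few members of $\bar B$ as possible. The
terms are distinct, and their number is odd since $q$ is linear on $K$.
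Suppose that there are at least three. We show that three of them have a
common neighbor, which contradicts minimality by Lemma \ref{lm:absorb}.

In case (I), two terms have the same projection, for otherwise $\pi(a)$ would
have weight at least $6$. These two have the same neighbors, and they share a
neighbor with any third term.

In case (II), some three terms $b_1,b_2,b_3$ have their sum outside $\rad L$.
If there are exactly three terms, this is because $a\notin\rad L$. If there are
more and all triple sums were in $\rad L$, then all terms would be congruent
modulo $\rad L$, and so would lie in $\rad L$ themselves. Now no sum of an odd
number of the $b_j$ lies in $\rad L$. Hence the three equations $(v,b_j)=1$
have a solution in $L$. By Lemma \ref{lm:affine}(i) they have a nonsingular
solution, which is a root.
\end{proof}

\begin{Lm}\label{lm:stab}
If $g\in G$ satisfies $g[K]=[K]$, then $g\in A$.
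\end{Lm}

\begin{proof}
We have $g\in U(K,L)$, and we may assume $K\ne0$.

\nl Case (II). By Lemma \ref{lm:gens} it is enough to show that
$\tau_{u,v}\in A$ for $0\ne u\in K_0$ and $v\in L\cap u^\perp$. We claim that
$b+u\notin\rad L$ for some $b\in B$. Otherwise all members of $B$ would be
congruent to $u$ modulo $\rad L$. As $u$ is a sum of an even number of them,
$u$ would lie in $\rad L$, and hence so would $B$. This proves the claim. Thus
$c=b+u$ is a root, and $c\in\bar B$ by Lemma \ref{lm:closure}.

Some vector of $L$ is orthogonal to neither $b$ nor $c$, so $b$ is not
orthogonal to $L\cap u^\perp$. By Lemma \ref{lm:affine}(ii), the common
neighbors of $b$ and $c$ span $L\cap u^\perp$. Now apply Lemma
\ref{lm:absorb} and (\ref{eq:siegel}).

\nl Case (I). The action of $r_a$ on $S^\perp/S$ depends only on $\pi(a)$. The
Coxeter relations show that the symmetric group on $t$ letters acts on
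$S^\perp/S$, with the transposition $\pi(a)$ acting as $r_a$. Write $g$ as a
product of elements $r_a$ and let $\sigma$ be the corresponding product of
transpositions. The vectors of weight two in $\pi(K)$ are the disjoint pairs
in $\pi(B)$, so $\sigma$ permutes these pairs.

Let $j$ be an index in none of the pairs. Choose $x\in P$ such that $(x,v)$ is
the $j$-th coordinate of $\pi(v)$ for all $v\in L$. Induction on the number of
factors of $g$ gives $\pi(gx+x)=\eps_j+\eps_{\sigma j}$. As $x\in K^\perp$, this
vector lies in $\pi(K)$. Hence $\sigma j=j$.

It follows that $\sigma$ is a product of transpositions $(j\,k)$ and double
transpositions $(j\,l)(k\,m)$, where $\{j,k\}=\pi(b)$ and $\{l,m\}=\pi(c)$ for
some $b,c\in B$. These come from the elements $r_b$ and
$\tau_{b+c,\eps_j+\eps_l}$ of $A$. After multiplying $g$ by an element of $A$,
we may therefore assume that $g\in U(K,L)\cap U(S,L)$.

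It remains to check that $A$ contains the generators of Lemma \ref{lm:gens2}.
Let $0\ne s\in K\cap S$ and $b\in B$. Then $b+s\in\bar B$ by Lemma
\ref{lm:closure}. The roots $b$ and $b+s$ have the same neighbors, and these
span $L$ because $t\ge3$. So $\tau_{s,v}\in A$ for all $v\in L$. Next let
$s\in S$ and let $b,c\in B$ be distinct. If $v$ is a common neighbor of $b$ and
$c$, then so is $v+s$, and
$$\tau_{s,b+c}=\tau_{b+c,s}=\tau_{b+c,v}\,\tau_{b+c,v+s}\in A.$$
The vectors $b+c$ span $K_0$, so $\tau_{s,u}\in A$ for all $u\in K_0$.
\end{proof}

\nl{\bf Proof of Proposition \ref{prop:inj}.} Suppose that $\delta^kg\he_B$
and $\delta^{k'}g'\he_{B'}$ have the same image. Comparing right kernels, we see
that $B$ and $B'$ span the same space $K$. Hence $k=k'$ and
$g^{-1}g'[K]=[K]$. By Lemmas \ref{lm:closure} and \ref{lm:stab}, we have
$g'\he_{B'}=g'\he_B=g\he_B$. \qed

\medskip
We next compare the reduced monoid with the original one.

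\begin{Prop}\label{prop:ADE}
Let $M\in\ADE$. The kernel $Z$ of $W\to G$ is $\la w_0\ra$ for $M=\E_8$ and is
trivial otherwise. The monoid $\rBrM(M)$ is the quotient of $\BrM(M)$ by the
relations $w=1$ for $w\in Z$.
\end{Prop}

\begin{proof}
Let $Q$ be the root lattice, so that $L=Q/2Q$. Suppose that $\alpha$ and
$\beta$ in the real root system are congruent modulo $2Q$. Then
$(\alpha\pm\beta)/2$ are vectors of the even lattice $Q$ whose squared lengths
add up to $2$. So $\alpha=\pm\beta$. Thus reduction is a bijection from the
positive roots onto $\Delta$. Moreover, an element of $Z$ sends each simple
root to itself or its negative, and as $M$ is connected it equals $\pm1$.

Let $x\in P$, and let $\lambda$ be a weight inducing the same linear form on
$L$ as $x$. Every weight arises in this way. By induction on the length of
$w\in W$, the vector $wx+x$ is the class of $w\lambda-\lambda$ modulo $2Q$. So,
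if $-1\in W$, it lies in $Z$ exactly when all weights lie in $Q$. This happens
for $\E_8$ only.

By \cite[Lemmas 4.2 and 4.3]{CFW}, the monoid $\BrM(M)$ has an element
$e_\beta$ for each positive root $\beta$. These are permuted by conjugation
with $W$ and satisfy the lower half of Table \ref{table:rels} for inner
products $0$ and $\pm1$. No other inner products occur between distinct
positive roots. This gives an inverse to the natural map from the stated
quotient to $\rBrM(M)$.
\end{proof}

\nl{\bf Proof of Proposition \ref{prop:count}.} The conditions are clearly
necessary. For elements of $\Or(P)$ they are sufficient by Lemma
\ref{lm:affine}(iii). So let $R$ contain $(x,x)$ for $x\in L^\perp$, and let its
right and left kernels $K$ and $K'$ be nonzero and admissible. Then
$K\cap L^\perp=K'\cap L^\perp$. Choose roots $b\in K$ and $b'\in K'$. They lie
outside $L^\perp$, so there is a linear bijection $K\to K'$ that sends $b$ to
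$b'$ and is the identity on $K\cap L^\perp$. Extend it by the identity on
$L^\perp$, and then to a linear map $\varphi:K^\perp\to K'^\perp$ with
$(\varphi y,y)\in R$ for all $y$.

The map $\varphi$ is bijective and preserves the bilinear form. Therefore
$\lambda(y)=q(\varphi y)+q(y)$ is linear. It vanishes on $L^\perp$ and on $b$.
So $y\mapsto\varphi(y+\lambda(y)b)$ is a bijection that preserves $q$ and fixes
$L^\perp$ pointwise. By Witt's theorem it extends to some $g\in\Or(P)$. Then
$R=g[K]$, and $g\in G$ by Lemma \ref{lm:affine}(iii).

Suppose $L=P$. A nonzero isotropic subspace is admissible unless it is totally
singular. The product in the formula for $n_k$ counts all isotropic subspaces
of dimension $k$. In a space of dimension $2j$ and type $\eps$, the singular
vectors make up the fraction $(2^{j-1}+\eps)/(2^j+\eps)$ of the nonzero
vectors. So the fraction $(2^{m-k}+\eps)/(2^m+\eps)$ of these subspaces is
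totally singular, and $n_k$ of them are admissible. Counting triples gives the
number of $M$-diagrams, which is the rank by Propositions \ref{prop:hom} and
\ref{prop:inj}. \qed

\begin{remark}
For $\E_7$, take $P$ of type $\E_8$, so that $L^\perp=\rad L=\la z\ra$ with
$q(z)=1$. The space $L/\la z\ra$ has $63$, $315$, $135$ isotropic subspaces of
dimensions $k=1,2,3$. Each has $2^k-1$ admissible lifts not containing $z$, and
for $k\ge2$ its full preimage is admissible too. The group $G_K$ is the
stabilizer of the image of $z$ in $\Sp(K^\perp/K)$. The rank is therefore
$$|W(\E_7)|+63^2\cdot23040+945^2\cdot48+945^2\cdot2+315^2\cdot6+135^2.$$
\end{remark}

\section{Semisimplicity and determining the centralizer}\label{sec:dual}
By Propositions \ref{prop:hom} and \ref{prop:inj} we may identify $\rBr(M)$
with the span of the $M$-diagrams. In this section the coefficients are
complex and $\delta\in\C\setminus\{0\}$, except in Corollary \ref{cor:free}.
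We use the element
$$z=\sum_{a\in\Delta}(r_a-e_a),$$
the analogue of the sum of the residues of the flat connection in \cite{Chen}.
For $K$ admissible, put $\nu(K)=|\Delta\cap K|$.

\begin{Lm}\label{lm:central}
The element $z$ is central. Let $K$ be admissible and let $\xi$ be a vector in
a module, with $[K']\xi=0$ for all admissible $K'\supsetneq K$. Then $[K]\xi$ is
annihilated by a nonzero polynomial in $z$ whose zeros lie in
$(1-\delta)\nu(K)+\Z$.
\end{Lm}

\begin{proof}
Clearly $z$ commutes with $G$. If $(a,b)=1$, then $e_be_a=r_{a+b}e_a$ and
$e_ae_b=e_ar_{a+b}$. So the terms for $b$ and $a+b$ cancel in $ze_a$ and in
$e_az$. All other terms commute with $e_a$. Hence $z$ is central.

Order the roots of $K$. For a root $a\notin K^\perp$, let $b$ be the first of
them with $(a,b)=1$. Then $a\mapsto a+b$ is an involution of
$\Delta\setminus K^\perp$, and $e_a[K]=r_{a+b}[K]$. So these roots together
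contribute zero to $z[K]$. By Lemma \ref{lm:rule} and the hypothesis on $\xi$,
$$z[K]\xi=\big((1-\delta)\nu(K)+c\big)[K]\xi,$$
where $c$ is the sum of the $r_a$ over the roots in $K^\perp\setminus K$. Now
$c$ is a sum of conjugacy classes of involutions in the stabilizer of $K$ in
$G$. Its eigenvalues are thus rational algebraic integers. As $c$ commutes with
$z$, the lemma follows.
\end{proof}

\begin{Prop}\label{prop:ss}
If $\delta\notin\Z$, then $\rBr(M)$ decomposes as in Theorem
\ref{th:main}(iii).
\end{Prop}

\begin{proof}
The left kernel of $R\circ R'$ contains that of $R$, and its right kernel
contains that of $R'$. So the $M$-diagrams with kernels of dimension at least
$k$ span an ideal $I_k$. The quotient $I_k/I_{k+1}$ is a direct sum of ideals
$J_\K$, one for each orbit $\K=GK$ of admissible subspaces of dimension $k$.

For $K'\in\K$ choose $g_{K'}\in G$ sending $K$ to $K'$. The diagrams
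$g_{K'}g[K]g_{K''}^{-1}$ with $g\in G_K$ form a basis of $J_\K$. They identify
$J_\K$ with the space of $\K\times\K$ matrices over $\C[G_K]$, with product
$X\Theta Y$ for a fixed matrix $\Theta$. The diagonal entries of $\Theta$ are
$\delta^k$. The other entries are $0$ or $\delta^\ell g$ with $0\le\ell<k$ and
$g\in G_K$. If $\Theta$ is invertible, then $X\mapsto X\Theta$ is an
isomorphism from $J_\K$ to the usual matrix algebra. An ideal with an identity
element is a direct summand. So it suffices to show that $\delta\in\Z$ when
some $\Theta$ is singular.

Let $\V$ be the left module formed by the column $K$ of $J_\K$. The element
$\sum_{K'\in\K}[K']$ acts on $\V$ as $\Theta$. Its determinant is a monic
polynomial in $\delta$ with integer coefficients. Suppose that its kernel
$\V_0$ is nonzero. We need only prove that $\delta\in\Q$.

For $K'$ admissible, $[K']\V$ is spanned by diagrams whose left kernels lie in
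$\K$ and contain $K'$. Hence $\V_0$ is the common kernel of the $[K']$ with
$K'\in\K$, and all other $[K']$ with $\dim K'\ge k$ annihilate $\V$. So $\V_0$ is
the submodule of vectors annihilated by $I_k$. Choose $K'$ maximal among the
admissible subspaces with $[K']\V_0\ne0$, allowing $K'=0$. Then $K'$ is properly
contained in a member of $\K$, so $\nu(K')<\nu(K)$.

By Lemma \ref{lm:central}, the element $z$ has an eigenvalue in
$(1-\delta)\nu(K')+\Z$ on $\V_0$. The module $\V$ is generated by
$[K]=\delta^{-k}[K][K]$, so by the same lemma all eigenvalues of $z$ on $\V$ lie
in $(1-\delta)\nu(K)+\Z$. Therefore $\delta\in\Q$.
\end{proof}

For completeness we prove the version of Runge's theorem that we need. The
averaging argument is that of \cite[Section 4]{NRS}.

\begin{Prop}\label{prop:runge}
For any nondegenerate symplectic space $P$ over $\F_2$ and any $N\ge1$, the
centralizer algebra of $\Cl_N$ on $T$ is spanned by the $\mu_R$, where $R$ runs
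over all diagrams.
\end{Prop}

\begin{proof}
Conjugation by the generators of $\Cl_N$ acts on matrices by the same formulas
that define the generators, with $P\oplus P$ in place of $P$. If
$Y\subseteq P\oplus P$ is isotropic of dimension $d-j$, then $h$ sends $\mu_Y$
to $2^{-j}$ times the characteristic function of $Y^\perp\times Y^{N-1}$. The
other generators fix $\mu_Y$. In particular, $\mu_R$ is invariant for each
diagram $R$.

Conversely, the value of an invariant function at an $N$-tuple depends only on
the span of the tuple, and is zero unless the span is isotropic. By M\"obius
inversion, the function is a linear combination of the $\mu_Y$ with $Y$
isotropic. Let $\Pi$ be the orthogonal projection onto the invariant
functions. It remains to show that each $\Pi\mu_Y$ is a combination of the
$\mu_R$.

The set $Y^\perp\setminus Y$ is the disjoint union of the sets
$Y'\setminus Y$, where $Y'$ runs over the $4^j-1$ isotropic subspaces
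containing $Y$ as a hyperplane. The average over $\GL_N(\F_2)$ of the
characteristic function of $(Y'\setminus Y)\times Y^{N-1}$ is
$(\mu_{Y'}-\mu_Y)/(2^N-1)$. Applying $h$, this average, and then $\Pi$ to
$\mu_Y$, we find
$$\Pi\mu_Y=\frac{2^{N-j}-2^j}{2^N-1}\,\Pi\mu_Y+
\frac{2^{-j}}{2^N-1}\sum_{Y'}\Pi\mu_{Y'}.$$
For $j>0$ the first coefficient is less than $1$. Induction on $j$ completes
the proof.
\end{proof}

\nl{\bf Proof of Theorem \ref{th:main}.} Part (i) follows from Propositions
\ref{prop:hom} and \ref{prop:inj}, part (ii) from Proposition \ref{prop:ADE},
and part (iii) is Proposition \ref{prop:ss}.

For (iv), the action is that of Lemma \ref{lm:compose}. As $N\ge d$, each
diagram $R$ is spanned by an $N$-tuple $p_R\in(P\oplus P)^N$. Then
$\mu_{R'}(p_R)$ equals $1$ for $R'=R$ and $0$ for all other diagrams $R'$. So
the action is faithful. Multiplication by a supersymmetric function commutes
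with $G$ and with each $\mu_{[a]}$, $a\in\Delta$. Together with Proposition
\ref{prop:runge}, this shows that $\Gamma_N(M)$ centralizes $\rBr(M)$.

For $x,y\in P^N$, write $x\approx y$ if a single $M$-diagram contains all pairs
$(x_k,y_k)$. This is an equivalence relation, because the $M$-diagrams include
the identity and are closed under composition and transposition. The function
that is $-1$ on one equivalence class and $1$ elsewhere is supersymmetric.
Hence the matrix of an operator $\varphi$ centralizing $\Gamma_N(M)$ is
supported on the pairs with $x\approx y$. By Proposition \ref{prop:runge} we
can write $\varphi=\sum_Rc_R\mu_R$, and then $c_R=\varphi(p_R)$. If $c_R\ne0$,
then $p_R$ lies in an $M$-diagram. This $M$-diagram contains $R$, and so equals
$R$. Thus $\varphi\in\rBr(M)$.

Finally, $\Gamma_N(M)$ consists of unitary operators, so its span is a
semisimple algebra. The last assertion follows from the double centralizer
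theorem. \qed

\nl{\bf Proof of Theorem \ref{th:clifford}.} (i). Each $e_a$ acts as $2^N$
times an orthogonal projection. So $s=\sum_{a\in\Delta}e_a$ is positive
semidefinite with image $\sum_ae_aT=IT$, and it is invertible on $IT$. It
commutes with $\Cl_N$, as does all of $I$. Let $\varphi$ centralize $\Cl_N$ on
$IT$. Extend $s^{-1}\varphi s^{-1}$ by zero on the orthogonal complement of
$IT$, and apply Proposition \ref{prop:runge}. It follows that $\varphi$ is a
linear combination of operators $e_a\mu_Re_b$. The kernels of the diagram
$[a]\circ R\circ[b]$ contain the roots $a$ and $b$. As $L=P$, both kernels are
admissible. By Proposition \ref{prop:count} this is an $M$-diagram, and it lies
in the image of $I$ because its kernels are nonzero.

\nl(ii). Apply Proposition \ref{prop:hom}(i) to the images of the $a_i$ in
$\bar P=L/\rad L$. Each nonzero vector of $\bar P$ has a nonsingular lift, which
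is a root. So the image of $\Br(M)$ contains $r_a$ and $[a]$ for all nonzero
$a\in\bar P$. Hence it contains $\Sp(\bar P)$, which is generated by
transvections, and all $[K]$. By Witt's theorem every diagram on $\bar P$ has
the form $g[K]$ with $g\in\Sp(\bar P)$. Now use Proposition \ref{prop:runge}.
\qed

\medskip
We record two consequences, one for the unreduced algebra and one for the
Clifford group.

\begin{Cor}\label{cor:free}
For every connected graph $M$, the algebra $\Br(M)$ is free over
$\Z[\delta^{\pm1}]$. If $M'$ is an induced subgraph of type $\A_n$, $\D_n$,
$\E_6$, or $\E_7$, then the natural map $\Br(M')\to\Br(M)$ is injective.
\end{Cor}

\begin{proof}
For $x\in\BrM(M)$, the elements $\delta^kx$ have distinct images under $\rho$.
So $\la\delta^{\pm1}\ra$ acts freely on $\BrM(M)$, and orbit representatives
form a basis. A space $P$ chosen for $M$ also serves for $M'$. So the
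homomorphism from $\Br(M')$ to the diagrams on $P$ factors through $\Br(M)$. It
is injective by Theorem \ref{th:main}(i) and (ii).
\end{proof}

\begin{Cor}\label{cor:E7}
Let $t\ge7$ be odd and let $M$ be the path $\A_{t-1}$ with a new node attached
to its fourth node, so that $M=\E_7$ for $t=7$. Let $V=\C^{2^N}$. Brauer's
action of $\Br(\A_{t-1})$ on $V^{\otimes t}$ extends to $\Br(M)$, and the image
is the centralizer algebra of the real Clifford group
$2^{1+2N}_+.\Or^+_{2N}(2)\le\Or(V)$.
\end{Cor}

\begin{proof}
Label the new node $0$. Then $\rad L$ is spanned by the nonsingular vector
$a_0+a_1+a_3$. We can identify $L/\rad L$ with $L_t$ by sending $a_j$ to
$\eps_j+\eps_{j+1}$ for $j\ge1$. View $V^{\otimes t}$ as the space of functions
on $(\F_2^t)^N$. As $t$ is odd, $\F_2^t$ is the orthogonal sum of $L_t$ and the
line through the all-one vector. So $V^{\otimes t}=T\otimes V$, where now $T$
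consists of the functions on $L_t^N$. Let $\Br(M)$ act on the factor $T$. For
$j\ge1$, the generators $r_j$ and $e_j$ act as the transposition and the
contraction of tensor positions $j$ and $j+1$.

Consider the generators of the real Clifford group listed in
\cite[Section 2]{NRS}, acting diagonally on $V^{\otimes t}$. Those of
$2^{1+2N}_+$ act on the factor $V$ only, and do so irreducibly. Each of the
others is the tensor product of an operator on $V$ with an operator on $T$,
and these operators on $T$ generate $\Cl_N$. So the centralizer algebra is that
of $\Cl_N$ on $T$, and Theorem \ref{th:clifford}(ii) applies.
\end{proof}

\begin{remark}\label{rmk:A}
We end by reading the constructions in type $\A$, with $\F_2^t$ and its dot
product in place of $P$. A Brauer diagram gives the subspace $R$ of
$\F_2^t\oplus\F_2^t$ spanned by the indicator vectors of its strands. The
kernels of $R$ are spanned by the horizontal strands, the isomorphism between
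the quotients records the vertical strands, and $\ell$ in (\ref{eq:product}) is
the number of closed loops. Thus Brauer diagrams are the binary self-dual codes
of length $2t$ that are spanned by words of weight two. The new node in
Corollary \ref{cor:E7} contributes a word of weight four, after which all
self-dual codes of length $2t$ occur. Finally, a basis tensor of
$V^{\otimes t}$ is a sequence of $t$ elements of $\F_2^N$, and its class under
$\approx$ is determined by the elements that occur an odd number of times. So
the supersymmetric functions are spanned by the tensor powers of the diagonal
matrices in $\Or(V)$. This is the part of the orthogonal group that
$\Gamma_N(M)$ adapts to the graph $M$.
\end{remark}

\end{document}
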